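# A short proof that symmetric Bush-type Hadamard matrices of order $4m^4$ exist for all odd $m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muzychuk and Xiang proved that there is a symmetric Bush-type Hadamard matrix of order $4m^4$ for every odd $m$. Their proof relies on theorems of Chen, Wilson–Xiang and Turyn. We give a short proof from first principles. For each odd prime $p$ we write down a $2\times2$ matrix of functions on $\mathbb F_{p^2}^2$ whose Fourier transform is its transpose, and we multiply these matrices over the prime factors of $m$. The only character sum we need is the sum of a character over a subgroup.

## 1. Introduction

A *Hadamard matrix* of order $4n^2$ is a square $\pm1$ matrix $H$ of that order with $HH^{\top}=4n^2I$. Cut $H$ into blocks of size $2n\times 2n$. It is of *Bush type* if every diagonal block is the all-ones matrix and every other block has all row and column sums zero. Bush [1] introduced these matrices in connection with projective planes, and Kharaghani [4] used them to construct symmetric designs.

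**Theorem** (Muzychuk–Xiang [6]). *For every odd positive integer $m$ there is a symmetric Bush-type Hadamard matrix of order $4m^4$.*

### The known proof

The simplest previous proof that I know of has four stages.

1. One constructs four "sets of type Q" in $\mathrm{PG}(3,p)$ that are compatible with a spread. These are point sets of a prescribed size with two prescribed plane intersection numbers. The case $p\equiv3\pmod 4$ goes back to Xia [9] and was simplified by Xiang and Chen [10]. The cases $p=5,13,17$ are in [3, 8], and Chen [2] settled all odd $p$. Momihara and Xiang [5, §3] generalized Chen's construction and simplified its proof considerably. Their argument uses Gauss sums, five lemmas evaluating character sums, and a final case analysis.
2. A theorem of Wilson and Xiang [8] turns these sets into a reversible Hadamard difference set in $\mathbb Z_2^2\times\mathbb Z_p^4$.
3. Turyn's composition theorem [7] combines the difference sets for the prime factors of $m$.
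4. Muzychuk and Xiang [6] follow two kinds of subgroups through the composition. They obtain a strongly regular graph partitioned into cocliques, and apply the equality case of the Delsarte–Hoffman bound.

### What is new

The contribution of this note is a proof of the full theorem that assumes none of these results. There are two main simplifications.

* **Stages 1 and 2.** Instead of computing character sums of four sets, we use two functions. Each is an alternating sum of indicator functions of subspaces, and taking orthogonal complements permutes these subspaces. The two functions are therefore eigenfunctions of the Fourier transform (Lemma 1). No Gauss sums occur, and all odd primes are treated alike.
* **Stages 3 and 4.** Everything needed about one prime is recorded in a $2\times2$ matrix function $M$ with $\widehat M=M^{\top}$ (Lemma 2). Composition becomes ordinary matrix multiplication, and the Hadamard matrix is given by one formula, (7) below. The Bush property comes from the fact that matrices with first row $(1,0)$ are closed under multiplication.

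Sections 2 and 3 contain the whole proof. We use linear algebra, the cyclicity of $\mathbb F_{p^2}^{*}$, and two standard facts about a finite abelian group: a nontrivial character sums to zero, and the characters form a basis of the complex functions on the group. Section 4 explains what the construction owes to earlier work.

## 2. One prime

Fix an odd prime $p$. Let $F=\mathbb F_{p^2}$ and let $\omega$ generate $F^*$. Then $\omega^j\in\mathbb F_p$ if and only if $p+1$ divides $j$. In particular, $1,\omega$ is a basis of $F$ over $\mathbb F_p$. In exponents of $-1$, elements of $\mathbb F_p$ are read as the integers $0,1,\dots,p-1$.

### The Fourier transform

Let $V=F^2$ and $\det\big((x,y),(x',y')\big)=xy'-x'y$. Let $\langle v,z\rangle\in\mathbb F_p$ be the coefficient of $\omega$ when $\det(v,z)$ is written in the basis $1,\omega$. This is an $\mathbb F_p$-bilinear form on $V$. It is nondegenerate, because $\det(\cdot,z)$ maps $V$ onto $F$ when $z\neq0$.

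Fix a primitive complex $p$th root of unity $\zeta$. The characters of $V$ are the functions $\chi_z(v)=\zeta^{\langle v,z\rangle}$ for $z\in V$. For a scalar-valued or matrix-valued function $f$ on $V$, put
$$
\widehat f(z)=\frac1{p^2}\sum_{v\in V}f(v)\chi_z(v).
$$

Write $\mathbf 1_L$ for the indicator function of a set $L$. If $L$ and $L'$ are two-dimensional $\mathbb F_p$-subspaces of $V$, then
$$
\det(L,L')\subseteq\mathbb F_p\quad\Longrightarrow\quad \widehat{\mathbf 1_L}=\mathbf 1_{L'}. \tag{1}
$$
Indeed, the sum of $\chi_z$ over $L$ is $p^2$ if $z\in L^\perp$ and $0$ otherwise. The hypothesis says that $L'\subseteq L^\perp$, and both spaces have dimension two.

A *line* will mean a one-dimensional $F$-subspace of $V$. There are $p^2+1$ lines, spanned by $(0,1)$ and by the vectors $(1,y)$ with $y\in F$. Every nonzero vector lies on exactly one line. By (1),
$$
\widehat{\mathbf 1_\ell}=\mathbf 1_\ell\qquad\text{for every line }\ell. \tag{2}
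$$

### Two eigenfunctions

Define functions $u_0,u_1$ on $V$ by prescribing one value on each line,
$$
\begin{aligned}
u_0(1,\,r+s\omega)&=(-1)^s, &\qquad u_0(0,1)&=1,\\
u_1(1,\,r+s\omega)&=(-1)^r, &\qquad u_1(0,1)&=-1
\end{aligned}
\qquad(r,s\in\mathbb F_p), \tag{3}
$$
and requiring
$$
u_e(\omega v)=-u_e(v)\qquad(v\in V,\ e=0,1). \tag{4}
$$
This is consistent because $\omega$ has even order. Both functions vanish at $0$ and take the values $\pm1$ elsewhere.

**Lemma 1.** *For $e=0,1$ we have $u_e(-v)=u_e(v)$ and $\widehat{u_e}=(-1)^e u_e$.*

*Proof.* Fix $e$, and put $c=\omega^{1-e}$ and $d=\omega^{e}$. Then $c,d$ is a basis of $F$ over $\mathbb F_p$, and $u_e$ is the unique function satisfying (4) with
$$
u_e(1,\,ic+sd)=(-1)^i\quad(i,s\in\mathbb F_p),\qquad u_e(0,d)=1 .
$$
For $i\in\mathbb F_p$ and $j\in\mathbb Z$, consider the two-dimensional $\mathbb F_p$-subspace
$$
L_{i,j}=\{\,\omega^j\,(r,\ ric+sd)\ :\ r,s\in\mathbb F_p\,\}.
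$$
Both $L_{i,j}$ and $(-1)^j$ depend only on $j$ modulo $p+1$, so we read $j$ modulo $p+1$. We claim that
$$
u_e=\sum_{i=0}^{p-1}\ \sum_{j=0}^{p}\,(-1)^{i+j}\,\mathbf 1_{L_{i,j}}. \tag{5}
$$
We check that the right side has the three properties that determine $u_e$.

* It satisfies (4), because $\omega L_{i,j}=L_{i,j+1}$.
* The vector $(1,ic+sd)$ lies in $L_{i,0}$ and in none of the other subspaces. Its first coordinate forces $j=0$ and $r=1$, and its second coordinate then determines $i$. So the value at this vector is $(-1)^i$.
* The vector $(0,d)$ lies in $L_{i,j}$ if and only if $j=0$. So the value at this vector is $\sum_{i=0}^{p-1}(-1)^i=1$.

This proves (5). Subspaces are closed under negation, so $u_e(-v)=u_e(v)$.

Next,
$$
\det\big(\omega^j(r,\,ric+sd),\ \omega^{j'}(r',\,r'ic+s'd)\big)=\omega^{j+j'+e}\,(rs'-r's),
$$
and this lies in $\mathbb F_p$ when $j'=-j-e$. By (1), the Fourier transform replaces each $L_{i,j}$ in (5) by $L_{i,-j-e}$. Reindexing the sum over $j$ gives $\widehat{u_e}=(-1)^eu_e$. ∎

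### A matrix whose Fourier transform is its transpose

**Lemma 2.** *There are a function $M$ from $V$ to the $2\times2$ integer matrices and a subgroup $P\le V$ of order $p^2$ such that:*

(a) *for all $v\in V$, each row of $M(v)$ is $(\pm1,0)$ or $(0,\pm1)$;*

(b) *for all $v\in V$, we have $M(-v)=M(v)$ and $\widehat M(v)=M(v)^{\top}$;*

(c) *for all $v\in P$, the first row of $M(v)$ is $(1,0)$.*

*Proof.* Put $a=(u_0+u_1)/2$ and $b=(u_0-u_1)/2$. By Lemma 1, $\widehat a=b$ and $\widehat b=a$.

By (4), on each line either $u_0=u_1$ throughout or $u_0=-u_1$ throughout. Call the line *black* in the first case and *white* in the second. By (3), the black lines are those spanned by $(1,r+s\omega)$ with $r,s\in\{0,\dots,p-1\}$ of equal parity. Their number is
$$
t=\Big(\frac{p+1}2\Big)^2+\Big(\frac{p-1}2\Big)^2=\frac{p^2+1}2 .
$$
Hence there are also $t$ white lines. Since $p^2\equiv1\pmod 4$, the number $t$ is odd.

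List the black lines as $A_1,\dots,A_t$ and the white lines as $B_1,\dots,B_t$, in any order. Put
$$
\alpha=\mathbf 1_{A_1}-\mathbf 1_{A_2}+\cdots+\mathbf 1_{A_t},\qquad
\beta=\mathbf 1_{B_1}-\mathbf 1_{B_2}+\cdots+\mathbf 1_{B_t},
$$
and define
$$
M=\begin{pmatrix}\alpha&b\\ a&\beta\end{pmatrix},\qquad P=A_1 .
$$
By (2), $\widehat\alpha=\alpha$ and $\widehat\beta=\beta$, so $\widehat M=M^\top$. All four entries are invariant under $v\mapsto -v$. This proves (b).

Since $t$ is odd, $M(0)=I$. For $v\ne0$, the matrix $M(v)$ has the form
$$
\begin{pmatrix}\pm1&0\\ \pm1&0\end{pmatrix}\ \text{ if $v$ lies on a black line},\qquad
\begin{pmatrix}0&\pm1\\ 0&\pm1\end{pmatrix}\ \text{ if $v$ lies on a white line}.
$$
This proves (a). Finally, $\alpha=1$ and $b=0$ on $A_1$, which proves (c). ∎

## 3. Proof of the theorem

Write $m=p_1\cdots p_k$ as a product of odd primes, not necessarily distinct, with $k=0$ if $m=1$. Put $n=m^2$. Let $V_\nu,M_\nu,P_\nu$ be the objects of Lemma 2 for the prime $p_\nu$. Define
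$$
G=\mathbb Z_2\times\mathbb Z_2\times V_1\times\cdots\times V_k,\qquad
N=\{0\}\times\mathbb Z_2\times P_1\times\cdots\times P_k .
$$
The group $G$ has order $4n^2$, and its subgroup $N$ has order $2n$.

Index the rows and columns of $2\times2$ matrices by $\mathbb Z_2=\{0,1\}$, and let
$$
R=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad\text{so that}\quad R_{ij}=(-1)^{ij},\quad R^\top=R,\quad R^2=2I .
$$
By Lemma 2(a), each row of a product $M_\nu(v)Y$ is, up to sign, a row of $Y$. Therefore:
$$
\text{multiplying $R$ on the left by any sequence of matrices $M_\nu(v)$ gives a $\pm1$ matrix.} \tag{6}
$$

Define a function $h$ on $G$, and a matrix $H$ with rows and columns indexed by $G$, by
$$
h(i,j,v_1,\dots,v_k)=\big(M_1(v_1)\cdots M_k(v_k)\,R\big)_{ij},\qquad H_{x,y}=h(y-x). \tag{7}
$$
List the elements of $G$ one coset of $N$ at a time, in the same order for rows and columns. This cuts $H$ into blocks of size $2n\times2n$. The entries of $H$ are $\pm1$ by (6). By Lemma 2(b), $h(-g)=h(g)$ for all $g\in G$, so $H$ is symmetric.

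**$H$ is a Hadamard matrix.** Each character $\chi$ of $G$ is an eigenvector of $H$, with eigenvalue $\lambda=\sum_{g\in G}h(g)\chi(g)$. We can write
$$
\chi(i,j,v_1,\dots,v_k)=R_{ri}\,R_{js}\,\chi_{z_1}(v_1)\cdots\chi_{z_k}(v_k)
$$
with $r,s\in\mathbb Z_2$ and $z_\nu\in V_\nu$. Summing over $v_\nu$ replaces $M_\nu(v_\nu)$ by $p_\nu^2\,\widehat{M_\nu}(z_\nu)=p_\nu^2\,M_\nu(z_\nu)^\top$. Summing over $i$ and $j$ multiplies by $R$ on the left and on the right. Hence
$$
\lambda=n\,\big(R\,M_1(z_1)^\top\cdots M_k(z_k)^\top R\,R\big)_{rs}
=2n\,\big(M_k(z_k)\cdots M_1(z_1)\,R\big)_{sr}=\pm2n,
$$
where the last step is (6). The characters form a basis, so $HH^\top=H^2=4n^2I$.

**The diagonal blocks are all-ones matrices.** Suppose that $v_\nu\in P_\nu$ for all $\nu$. Lemma 2(c) says that $(1,0)M_\nu(v_\nu)=(1,0)$, so
$$
(1,0)\,M_1(v_1)\cdots M_k(v_k)\,R=(1,0)\,R=(1,1).
$$
Thus $h=1$ on $N$, and $H_{x,y}=1$ whenever $x$ and $y$ lie in the same coset of $N$.

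**The other blocks have zero row and column sums.** Let $C$ be a coset of $N$. Since $H^\top H=4n^2I$,
$$
\|H\mathbf 1_C\|^2=4n^2\,|C|=(2n)^3 .
$$
The $2n$ coordinates of $H\mathbf 1_C$ indexed by $C$ all equal $2n$, so they already contribute $(2n)^3$ to this sum of squares. All other coordinates are therefore zero. These coordinates are the row sums of the off-diagonal blocks in the block column $C$. As $C$ was arbitrary, every off-diagonal block has zero row sums. The column sums vanish because $H$ is symmetric.

So $H$ is a symmetric Bush-type Hadamard matrix of order $4n^2=4m^4$. ∎

## 4. Relation to earlier work

Nothing in this section is needed for the proof.

**Difference sets.** The matrix $H$ has row sum $2m^2$. Hence $\{g\in G:h(g)=-1\}$ is a reversible $(4m^4,\,2m^4-m^2,\,m^4-m^2)$ difference set in $\mathbb Z_2^2\times\mathbb Z_{p_1}^4\times\cdots\times\mathbb Z_{p_k}^4$. The existence of such sets, which [6] takes from [2, 7, 8, 9], is thus reproved along the way.

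**The functions $u_0,u_1$.** The underlying point sets are not new. After the substitution $(x,y)\mapsto(x,\omega^{(p-1)/2}y)$, the four sets on which $a=1$, $a=-1$, $b=1$ and $b=-1$ belong to the Momihara–Xiang generalization [5, §3] of Chen's sets [2]. Identity (5) replaces the evaluation of their character sums. Lemma 1 can also be read as a Fourier form of the classical fact that the Paley conference matrix of order $p^2+1$ has eigenvectors with entries $\pm1$.

**The functions $\alpha,\beta$.** These play the role of the unions of spread lines in the constructions of Xia [9] and Wilson–Xiang [8].

**The product.** If $T=MR$ and $T'=M'R$, then $MM'R=\tfrac12TRT'$ has $(i,j)$ entry
$$
\tfrac12(T_{i0}+T_{i1})\,T'_{0j}+\tfrac12(T_{i0}-T_{i1})\,T'_{1j}.
$$
This is Turyn's composition [7] in $\pm1$ notation. Working with $M$ instead of $T$ turns it into matrix multiplication.

**The blocks.** The idea of taking the blocks from the cosets of a subgroup of order $2n$ that misses the difference set is due to Muzychuk and Xiang [6]. The sum-of-squares argument in Section 3 replaces their use of the Delsarte–Hoffman bound.

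## References

[1] K. A. Bush, Unbalanced Hadamard matrices and finite projective planes of even order, *J. Combin. Theory Ser. A* 11 (1971), 38–44.

[2] Y. Q. Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, *Finite Fields Appl.* 3 (1997), 234–256.

[3] M. van Eupen and V. D. Tonchev, Linear codes and the existence of a reversible Hadamard difference set in $\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_5^4$, *J. Combin. Theory Ser. A* 79 (1997), 161–167.

[4] H. Kharaghani, On the twin designs with the Ionin-type parameters, *Electron. J. Combin.* 7 (2000), R1.

[5] K. Momihara and Q. Xiang, Generalized constructions of Menon–Hadamard difference sets, *Finite Fields Appl.* 61 (2020); arXiv:1905.08470.

[6] M. Muzychuk and Q. Xiang, Symmetric Bush-type Hadamard matrices of order $4m^4$ exist for all odd $m$, *Proc. Amer. Math. Soc.* 134 (2006), 2197–2204; arXiv:math/0501026.

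[7] R. J. Turyn, A special class of Williamson matrices and difference sets, *J. Combin. Theory Ser. A* 36 (1984), 111–115.

[8] R. M. Wilson and Q. Xiang, Constructions of Hadamard difference sets, *J. Combin. Theory Ser. A* 77 (1997), 148–160.

[9] M.-Y. Xia, Some infinite classes of special Williamson matrices and difference sets, *J. Combin. Theory Ser. A* 61 (1992), 230–242.

[10] Q. Xiang and Y. Q. Chen, On Xia's construction of Hadamard difference sets, *Finite Fields Appl.* 2 (1996), 87–95.
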